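# The exact solution of the Erdős–Graham extremal Frobenius problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1972 Erdős and Graham asked for the largest Frobenius number $g(n,t)$ of a set of $n$ positive integers not exceeding $t$. We determine $g(n,t)$ for all $n$ and $t$. We also give a deterministic polynomial-time algorithm that represents any integer above this optimal threshold.

## 1. Introduction

Let $A$ be a finite set of positive integers with $\gcd A=1$. Write $\langle A\rangle$ for the set of its nonnegative integer combinations, and $F(A)$ for the largest integer outside $\langle A\rangle$. Erdős and Graham [EG] posed the problem of determining
$$g(n,t)=\max\{F(A): A\subseteq[1,t],\ |A|=n,\ \gcd A=1\}.$$

**Previous results.** They proved $t^2/(n-1)-5t\le g(n,t)<2t^2/n$. Dixmier [D] settled the asymptotics by proving
$$g(n,t)\le (v-1)\bigl(2(t-1)-v(n-1)\bigr)-1,\qquad v=\lceil (t-1)/(n-1)\rceil. \tag{1}$$
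Exact values were known in the following cases:

- $n=3$ (Lewin [Lw]);
- $t\equiv0,1,2\pmod{n-1}$ (Dixmier [D]), and further congruence families in which (1) is attained (Kiss [Ki]);
- $t\le 3n-2$ (Lev [L1]);
- $t\ge n(n-1)+2$ (Hamidoune [H], who prescribes $\max A=t$).

Recently Chen, Hu, Mao and Zhang [CHMZ] proved $F(A)\le a_{n-1}\lceil a_n/(n-1)\rceil-a_n-1$, where $a_{n-1}<a_n$ are the two largest elements, with equality for an infinite family. Outside special families, the range $3n\le t\le n(n-1)$ remained open.

**New results.** For $2\le a\le t$, let $b_a$ be the largest integer coprime to $a$ with
$$b_a\le t-a\max\{0,\ n-1-\lfloor t/a\rfloor\}.$$
Put
$$I=(t-n+1)\left\lfloor\frac{t-2}{n-1}\right\rfloor,\qquad T_a=(a-1)(b_a-1),\qquad \Phi=\max\{I,T_2,\dots,T_t\}.$$

**Theorem 1.** *For all $2\le n\le t$ we have $g(n,t)=\Phi-1$. In particular, the maximum is always attained by $n$ consecutive integers or by a set whose semigroup has two generators.*

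Both kinds of extremal set are needed, as these examples show.

| $(n,t)$ | Bound (1) | $g(n,t)$ | Extremal semigroup |
|---|---|---|---|
| $(8,40)$ | 179 | 164 | $\langle33,34,\dots,40\rangle$ |
| $(10,52)$ | 239 | 221 | $\langle7,38\rangle$ |
| $(14,76)$ | 359 | 329 | $\langle6,67\rangle$ |

If $k=\lfloor t/n\rfloor\ge2$ and $n\ge(k+1)^2$, the formula reduces to $\Phi=\max\{I,T_{k+1},T_{k+2}\}$ (see Section 3).

Our second result makes the threshold constructive.

**Theorem 2.** *Given $A$ with $\gcd A=1$ and an integer $N\ge1$, one can decide whether $N\in\langle A\rangle$, and find a representation if so, deterministically in time polynomial in the input length and in $\lceil(\max A)^2/N\rceil$. In particular, the time is polynomial in the input length whenever $N>g(|A|,\max A)$.*

Aggarwal, Joux, Santha and Węgrzycki [AJSW] find representations for $N\ge\varepsilon a_n^2$ in the regime where they are guaranteed to exist, with time dependence $(\log(1/\varepsilon))^{O(1/\varepsilon)}$. Chen, Mao and Zhang [CMZ] give a randomized near-linear algorithm for $N\ge333\,a_{n-1}\lceil a_n/(n-1)\rceil$.

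**Method.** Following Dixmier and Lev [L2], we count gaps in successive blocks of length $t$. Following Hamidoune [H], we use critical pair theory modulo $t$ to show that, for unstructured $A$, each block gains $n$ elements over the previous one. This is not enough: at $(14,76)$ it gives only $339$.

The main new step is Lemma 6. It works modulo the *smallest* element of $A$ and uses closure under addition to find extra elements in the second block. Kneser's theorem then propagates the gain to the later blocks.

## 2. Tools and reductions

The *period* of a subset $X$ of a finite abelian group is the subgroup $\{h:X+h=X\}$. We call $X$ *aperiodic* if its period is trivial. We use three published theorems.

**Kneser's theorem [Kn].** If $X,Y$ are nonempty and $H$ is the period of $X+Y$, then $|X+Y|\ge|X+H|+|Y+H|-|H|$. Consequently, if $0\in Y$ and $|Y+Y|<\frac32|Y|$, then $Y+Y$ is a subgroup.

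**Freiman's theorem [Fr].** If $A\subset\mathbb Z$ is finite and $|A+A|\le3|A|-4$, then $A$ lies in an arithmetic progression with at most $|A+A|-|A|+1$ terms.

**The critical pair theorem (Hamidoune–Plagne [HP]; see also Kemperman [Ke]).** Let $Y$ generate a finite abelian group $G$, with $0\in Y$ and $|Y|\le|G|/2$. Then one of the following holds.

- **(P)** $Y$ is an arithmetic progression.
- **(H)** Some subgroup $H\ne0$ satisfies $Y+H\ne G$ and $|Y+H|<|Y|+|H|$.
- **(V)** $|X+Y|\ge\min(|G|-1,|X|+|Y|)$ whenever $|X|\ge2$.

**The lower bound in Theorem 1.** The sums of $j$ elements of $[t-n+1,t]$ fill $[j(t-n+1),jt]$. So $j(t-n+1)-1$ is not representable when $j(n-1)\le t-2$. This gives $g(n,t)\ge I-1$.

Suppose $T_a>0$. In $[1,t]$, the semigroup $\langle a,b_a\rangle$ contains $\lfloor t/a\rfloor$ multiples of $a$ and at least $n-\lfloor t/a\rfloor$ integers congruent to $b_a$ modulo $a$. Choose $n$ of these, including $a$ and $b_a$. Sylvester's formula gives $F=T_a-1$.

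**Reductions for the upper bound.** Write $S=\langle A\rangle$ and $c=F(A)+1$. We must prove $c\le\Phi$. Since $\Phi$ is nondecreasing in $t$ and nonincreasing in $n$, we may assume
$$t\in A,\qquad A=S\cap[1,t].$$
Thus any nonempty sum of elements of $A$ that is at most $t$ belongs to $A$.

If an additive monoid $M\subseteq\mathbb N$ misses $x\ge0$, it misses one of $y,x-y$ for each $y$. It therefore misses at least $(x+1)/2$ integers of $[0,x]$. Hence
$$c\le 2\,|\mathbb N\setminus S|. \tag{2}$$
Applying the same observation to the first missing integer above $q$ gives:

> **(D)** If $M$ misses exactly $z<q/2$ integers of $[1,q]$, then it contains every integer $\ge2z$.

If $t<2n$, then (D) gives $c\le2(t-n)=T_2$. In Sections 3–6 we therefore assume
$$t=kn+r,\qquad k\ge2,\quad 0\le r<n.$$

Let $X_j\subseteq\mathbb Z_t$ be the image of $S\cap[0,jt]$. Since $t\in S$, we have $|X_j|=|S\cap((j-1)t,jt]|$. Also $|X_1|=n$ and $X_i+X_j\subseteq X_{i+j}$. By (2),
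$$c\le2\sum_{j\ge1}(t-|X_j|). \tag{3}$$
A gain of exactly $n$ elements per block would make the right side equal to
$$B:=2\sum_{j=1}^k(t-jn)=k\bigl(2t-(k+1)n\bigr)=(k-1)t+(k+1)r.$$

## 3. The size of $\Phi$

**Lemma 1.**

(a) $I\ge k(t-n+1)=B-k(r-1)$.

(b) $\Phi\ge B-k(k-1)/2$.

(c) *If $\Phi<B$, then $k\ge5$, $n\ge14$ and $n>k$.*

*Proof.* Part (a) follows from $t-2\ge k(n-1)$.

For $a>k$ we have $\lfloor t/a\rfloor\le n-1$. Let $s=a-(t\bmod a)\in[1,a]$, and let $p$ be the least integer $\ge s$ coprime to $a$. The upper limit for $b_a$ is $2t-an+s$, which is congruent to $-s$ modulo $a$. Hence
$$T_a=(a-1)(2t-an-\gamma),\qquad \gamma=p-2s+1. \tag{4}$$

Take $a=k+1$, so that $T_a=B-k\gamma$, and suppose $\gamma>0$. As $1$ and $a\pm1$ are coprime to $a$, we have $2\le s<a/2$. One of $(a+1)/2$, $a/2+1$, $a/2+2$ is an integer coprime to $a$. So $\gamma\le a/2-1=(k-1)/2$, which proves (b).

Now suppose $\Phi<B$. Then $\gamma>0$, and $r\ge2$ by (a). The number $a$ is not a prime power, since otherwise $p\le s+1\le2s-1$. So $a\ge6$.

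The positive integer $n-r=an-t$ is congruent to $s$ modulo $a$. If $n-r=s$, then $t-2\ge a(n-1)$. This would give
$$I>a(t-n)=B+(k-1)(n-r)>B.$$
Hence $n\ge r+s+a\ge a+4$.

If $n\le13$, this forces $a=6$, $s=2$, $t=6n-8$ and $10\le n\le13$. In these four cases $T_7=222,258,294,324$, while $B=220,250,280,310$. This contradicts $\Phi<B$. ∎

The three-term formula in the introduction follows. For $a\le k$ we have $T_a\le(k-1)t<I$. For $a=k+1+i$, equation (4) gives $T_a\le B-i(i-1)n+(k+i)^2$. This is at most $B-k(k-1)/2\le T_{k+1}$ when $i\ge2$ and $n\ge(k+1)^2$.

## 4. Structured sets

**Lemma 2 (two classes).** *Let $d\ge3$. Suppose $A$ lies in the union of $d\mathbb Z$ and one other class modulo $d$, and contains more than half of the multiples of $d$ in $[1,t]$. Then $c\le\Phi$.*

*Proof.* Let $q=\lfloor t/d\rfloor$ and $R=A\setminus d\mathbb Z$. Let $b$ and $b^*$ be the least and greatest elements of $R$. Both are coprime to $d$, and $b\le b^*-d(|R|-1)$.

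The number of missing multiples of $d$ is $z=q-n+|R|$. By (D), $S$ contains all multiples of $d$ from $2dz$ on. Adding $0,b,\dots,(d-1)b$ gives
$$c\le(d-1)(b-1)+2dz. \tag{5}$$

If $q\le n-1$, then $b+dz\le b^*-d(n-1-q)\le b_d$. Since $d-1\ge2$, (5) gives $c\le T_d$.

Suppose $q\ge n$, so that $k\ge d$. Now (5) gives
$$c\le(d-1)(b^*-1)+2d(q-n+1).$$
Put $x=t-dn$ and $\rho=t-qd$. We have $b^*\le t$, and $b^*\le t-1$ when $\rho=0$. Therefore
$$c\le(d-1)t+2x+\begin{cases}2,&\rho=0,\\ d+1-2\rho,&\rho\ge1.\end{cases}$$
The last term is at most $d-1$. There are three cases.

- If $k>d$, then $c\le t+d(t-2n)+d\le kt-2(k-1)n+k\le I$, by Lemma 1(a).
- If $k=d$ and $r<d$, then $x=\rho=r$. So $c\le(d-1)t+r+d=k(t-n+1)\le I$.
- If $k=d$ and $r\ge d$, then Lemma 1(b) gives $\Phi\ge(d-1)t+2r+d(d-1)/2\ge c$. ∎

**Lemma 3 (progressions).** *Let $m=\min A$. Suppose $A$ consists of all but $\eta$ terms of the progression $m,m+v,\dots,m+wv=t$. Assume either $\eta=0$, or $\eta\le2$, $m>t/2$, $n\ge14$ and $k\ge5$. Then $c\le I$.*

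*Proof.* Let $Y=(A-m)/v$. By the pigeonhole principle, $Y+Y\supseteq[2\eta,2w-2\eta]$. Adding $\{0,w\}$ repeatedly shows that the $j$-fold sumset of $Y$ contains $[2\eta,jw-2\eta]$ for all $j\ge2$. When $\eta=0$ this holds for all $j\ge0$.

Since $\gcd(m,v)=1$, we can write $c-1=jm+yv$ with $2\eta\le y<2\eta+m$. As $c-1\notin S$, we must have $jw\le m+4\eta-2$. (When $\eta>0$ and $j\le1$, this holds because $m>w$.) Thus
$$c\le Km+(2\eta-1)v+1,\qquad K=\lfloor(t+4\eta-2)/w\rfloor.$$

Let $K_0=\lfloor(t-2)/(n-1)\rfloor\ge k$. We claim $K\le K_0$. This is clear if $\eta=0$. If $\eta>0$, then either $K\le4<K_0$, or $K(n-1)=Kw-K\eta\le t-2$.

Substitute $K\le K_0$ and $m=t-wv$. The resulting bound decreases with $v$, so
$$c\le K_0(t-w)+2\eta=I-(K_0-2)\eta\le I.\qquad∎$$

**Lemma 4.** *If $X_1$ is an arithmetic progression in $\mathbb Z_t$, then $c\le\Phi$.*

*Proof.* Write $X_1=\{iv:-p\le i\le q\}$, where $p+q=n-1$, $\gcd(v,t)=1$ and $0<v<t/2$.

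Suppose $q\ge1$. For $q/2<i\le q$ we have $q<2i<t-p$, so $2iv\notin X_1$. The element of $A$ congruent to $iv$ therefore exceeds $t/2$. Since $v<t/2$, all these integers $iv$ lie in one interval $(Jt+t/2,Jt+t)$.

With $i_0=\lfloor q/2\rfloor+1$ we get $(q-i_0)v<t/2$. Hence $i_0v<t/2+2v<3t/2$. So $J=0$ and $qv<t$.

Similarly, if $p\ge1$, the integers $iv$ with $p/2<i\le p$ lie in one interval $(Jt,Jt+t/2)$. With $i_0=\lfloor p/2\rfloor+1$ we again have $(p-i_0)v<t/2$ and $i_0v<t/2+2v$.

If $J\ge1$, it follows that $v>t/4$, $p-i_0\le1$ and $i_0\ge3$. So $p=4$ and $3v>t$. Then $3(t-2v)<t$ belongs to $A$, although $-6v\notin X_1$. Hence $J=0$ and $pv<t/2$.

We conclude that $A=\{v,\dots,qv\}\cup\{t-pv,\dots,t\}$. If $q=0$, apply Lemma 3. Otherwise $v\in A$, and $t\ge2n$ forces $v\ge3$. Apply Lemma 2 with $d=v$. ∎

**Lemma 5 (subgroups).** *Let $t=hd$ with $h,d\ge2$. Suppose the image $E$ of $A$ in $\mathbb Z_d$ is aperiodic, and put $e=|E|$. Then $c\le\Phi$ in each of the following cases:*

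(i) *$(e-1)h<n$;*

(ii) *$(e-1)h=n$, $n\ge14$, $k\ge5$, and $S\cap[0,2t]$ meets at most $2e-1$ classes modulo $d$.*

*Proof.* Put $\omega=0$ in case (i) and $\omega=1$ in case (ii). A *hole* is an integer of $[1,t]\setminus A$ whose class lies in $E$. There are $eh-n\le h-1+\omega$ holes.

*Step 1: $E$ contains a subgroup $P$ and meets exactly two cosets of $P$.* This includes the case $e=2$.

Put $d'=d/|P|$ and $h'=t/d'\le(e-1)h$. The hypotheses give $d'\ge3$. The set $R=A\setminus d'\mathbb Z$ lies in $(t/2,t)$, since doubling a smaller element would produce a third class modulo $d'$. So $|R|\le\lceil h'/2\rceil$.

The set $A$ misses $h'-n+|R|$ multiples of $d'$. By Lemma 2, it suffices to show that this is less than $h'/2$. That is clear if $h'<n$. Otherwise we are in case (ii), with $h'=n$ and $|E\setminus P|=1$.

- If $e\ge3$, then $|R|\le\lceil h/2\rceil<n/2$.
- If $e=2$, then $d\ge5$. We have $R\subset(2t/3,t)$, since tripling a smaller element would produce a fourth class in $S\cap[0,2t]$. So $|R|\le\lceil n/3\rceil<n/2$.

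From now on assume that no such $P$ exists, so that $e\ge3$.

*Step 2: locating the holes.* Let $f_1<\dots<f_{e-1}$ be the least elements of $A$ in the nonzero classes. The class of $f_i$ has $z_i=\lfloor f_i/d\rfloor$ holes below $f_i$.

Since $E+f_1\ne E$, we have $f_1+f_{e-1}>t$. Thus
$$z_1+z_{e-1}\ge h-1, \tag{6}$$
and there are at most $\omega$ other holes.

*Step 3: $e\ge4$ is impossible.* By (6), $z_i\le\omega$ for $i\le e-2$.

Suppose $\omega=0$ or $h\ge4$. Then $f_{e-2}<t/2$. So $E'=\{0,f_1,\dots,f_{e-2}\}\subset\mathbb Z_d$ satisfies $E'\subseteq E'+E'\subseteq E$. By Kneser's theorem, $E'+E'$ is a subgroup. It differs from the aperiodic set $E$, so it is a subgroup as in Step 1, a contradiction.

Suppose instead that $\omega=1$ and $h\le3$. Then $e\ge6$ and $z_1=\dots=z_{e-3}=0$. Put $E_0=\{0,f_1,\dots,f_{e-3}\}$ and $P=E_0+E_0\subseteq E$.

Since $|P|\le e<2|E_0|-1$, the set $P$ is periodic. Hence $|P|\le e-1<\frac32|E_0|$, and $P$ is a subgroup. By our assumption, $E$ meets at least three of its cosets. Then $|E+E|\ge3(e-2)\ge2e$, contrary to (ii).

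*Step 4: $e=3$.* The set $\{0,f_1\}$ is not a subgroup. So either $2f_1>t$ or $2f_1\equiv f_2\pmod d$. In both cases $f_2\le2f_1$. By (6), $n=2h+1-\omega$. Therefore $d\ge5$; in case (ii), $d\ge10$ and $h\ge7$.

Since $E$ generates $\mathbb Z_d$, Kneser's theorem gives $|X+E|\ge\min(d,|X|+2)$ for all nonempty $X$. Start from $\{0\}$ if $d$ is odd, and from $\{0,f_1\}$ if $d$ is even, and add $E$ repeatedly. We find that every class modulo $d$ contains an element of $S$ not exceeding
$$f_1+\tfrac{d-2}{2}f_2\le\tfrac{d-1}{3}(f_1+f_2).$$

Let $\theta\le\omega$ be the number of holes divisible by $d$. Then $f_1+f_2\le(h+1+\omega-\theta)d-3$. By (D), $S$ contains all multiples of $d$ from $2\theta d$ on. Since $2d\le d(d-1)/3$ when $\theta=1$, we obtain
$$c\le\tfrac{d-1}{3}\bigl((h+1+\omega)d-6\bigr). \tag{7}$$

On the other hand, $\Phi\ge h(d-1)(d-2)/2$. To see this, use $I$ when $d$ is odd, and $T_{d/2}=(d/2-1)(t-2)$ when $d$ is even. This lower bound minus the right side of (7) equals
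$$\tfrac{d-1}{6}\bigl((h-2)(d-6)-2\omega d\bigr).$$
This is nonnegative unless $\omega=0$, $d=5$ and $h\ge3$. In that case $k=2$, and (7) gives $c\le(20h-4)/3<8h-5$. So $c\le8h-6=B\le\Phi$ by Lemma 1(c). ∎

## 5. The second block

**Lemma 6.** *If $n\ge14$, $k\ge5$ and $c>\Phi$, then $|X_2|\ge2n+2$.*

*Proof.* Suppose $|X_2|=|S\cap(t,2t]|\le2n+1$. Let $m=\min A$, and write $t=\ell m+\rho$ with $0\le\rho<m$.

If $\ell=1$, then $A+A\subseteq S\cap(t,2t]$. Freiman's theorem places $A$ in a progression with at most $n+2$ terms, and Lemma 3 gives a contradiction. So $\ell\ge2$.

*Step 1: choice of a modulus.* Let $W$ be the image of $A$ in $\mathbb Z_m$. Since $c>I>4t$, the fourfold sumset of $W$ is not $\mathbb Z_m$.

Among the subgroups $H$ with $W+H\ne\mathbb Z_m$, choose one minimizing $|W+H|-|H|$. Take $H=0$ if it attains the minimum. Put $h=|H|$ and $d=m/h$. Let $E$ be the image of $A$ in $\mathbb Z_d$, and let $e=|E|$, so that $2\le e<d$. Kneser's theorem and the choice of $H$ give
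$$|X+E|\ge\min(d,|X|+e-1)\qquad(\emptyset\ne X\subseteq\mathbb Z_d). \tag{8}$$

For $i\in E$, let $n_i$ count the elements of $A\cup\{0\}$ in class $i$, and let $\alpha_i$ count their residues modulo $m$. If $H\ne0$, then $|W|\ge(e-1)h+2$, and so
$$\alpha_i\ge2,\qquad\alpha_0+\alpha_i\ge h+2\qquad(i\ne0). \tag{9}$$
In that case $W+W$ contains a full coset of $H$. The same is trivially true when $H=0$. As the fourfold sumset of $W$ is proper, it follows that $E+E\ne\mathbb Z_d$.

*Step 2: counting $S\cap(t,2t]$.* Call the classes in $E$ *old* and the others *new*. Let $*$ be a nonzero old class with $n_*$ least, and put $\varepsilon=n_*-1$. Call the old classes other than $0$ and $*$ *middle* classes.

For $X\subseteq E\setminus\{0\}$, applying (8) to $X\cup\{0\}$ gives $|(X+E)\setminus E|\ge|X|$. By Hall's theorem there are distinct new classes $i+j(i)$, one for each $i\in E\setminus\{0\}$, with $j(i)\in E\setminus\{0\}$. The class $i+j(i)$ contains at least $n_i+n_{j(i)}-1\ge n_i+\varepsilon$ elements of $S\cap(t,2t]$.

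An old class $i$ contains at least $\ell\alpha_i$ such elements. For middle $i$ put $\delta_i=\ell\alpha_i-n_i$. This is nonnegative because $A\subseteq[m,t]$. Let $\delta$ be the sum of these $\delta_i$.

An old class $i$ also contains at least $n_0+\alpha_i-2$ elements of $S\cap(t,2t]$. Indeed, let $x$ be its largest element in $A$. Adding the positive elements of $A\cap d\mathbb Z$ to $x$ gives $n_0-1$ elements in $[x+m,2t]$. There are $\alpha_i-1$ more in $(x,x+m)$. All of them exceed $t$, by the choice of $x$.

Use this last bound for the classes $0$ and $*$, and use $\ell\alpha_i$ for the middle classes. Since $\sum n_i=n+1$, we obtain
$$|X_2|\ge2n-3+\alpha_0+\alpha_*+\delta+(e-2)\varepsilon. \tag{10}$$

If $H\ne0$, then $\varepsilon\ge1$, and (9) and (10) force $h=e=\alpha_0=2$. Then $A$ contains all even multiples of $d$ in $[1,t]$ and at least one odd multiple. Lemma 2 gives a contradiction.

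*Step 3: the case $H=0$.* Now $d=m$, every $\alpha_i$ equals $1$, and $n_0=\ell+1$. With $u=e-1$ we have
$$n=u\ell+1+\varepsilon-\delta. \tag{11}$$

Call a class *long* if it contains $\ell+1$ elements of $S\cap(t,2t]$, the most possible. The count in (10) used $\ell$ elements from each old class. When $\varepsilon=0$, it used at most $\ell$ from each new class.

Let $\lambda$ be the number of long classes if $\varepsilon=0$, and the number of long old classes otherwise. Then
$$\delta+(u-1)\varepsilon+\lambda\le2. \tag{12}$$

Suppose $E'=E\setminus\{*\}$ is a subgroup. Then $A$ lies in two classes modulo $m/u$. There are at most $(\ell+1)u-1$ multiples of $m/u$ in $[1,t]$, and $A$ contains $u\ell-\delta$ of them.

This is more than half. That is clear for $u=1$; for $u\ge2$, (11) and (12) give $u\ell\ge11$ and $\delta\le2$. Since $t\ge5n$, it follows also that $m/u\ge3$. Lemma 2 gives a contradiction.

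So $E'$ is not a subgroup, and there are middle classes $i,j$, possibly equal, with $i+j\notin E'$. For any such pair, the class $i+j$ contains at least $2\ell-1-\delta_i-\delta_j$ elements of $S\cap[0,2t]$. It contains at most $\ell+1$ if it is new, and at most $\ell+1+\varepsilon+\lambda$ if it is $*$. Thus, for middle $i,j$,
$$i+j\notin E'\quad\Longrightarrow\quad\ell\le2+\delta_i+\delta_j+\varepsilon+\lambda. \tag{13}$$

*Step 4: these constraints force $n\le13$.* If $u=2$, then (12) and (13) give $\ell\le4+\delta$, and so $n\le11$. If $u\ge3$ and $\varepsilon\ge1$, they give $u=3$, $\varepsilon=1$ and $\ell\le3$, and again $n\le11$.

So assume $u\ge3$ and $\varepsilon=0$. Represent classes by integers in $[0,m)$. Let $V$ be the set of middle classes with $\delta_i=0$; then $V\subseteq(0,\rho]$. Let $\mu\le\delta$ be the number of other middle classes, so that $u-1=|V|+\mu$.

If $V\ne\emptyset$, let $w$ be the largest old class in $(0,\rho]$ with $n_w\ge2$. The classes $v+w$, for $v\in V$, are distinct. Each contains at least $\ell+n_w-1\ge\ell+1$ elements of $S\cap[0,2t]$.

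Suppose one of these classes is not long. Then it is old. Every old class congruent to an integer in $(\rho,2\rho]$ is long, so $v+w\le\rho$. The choice of $w$ now gives $n_{v+w}=1$, and the count just made forces $n_w=2$. Consequently
$$|V|\le\lambda+\#\{i\in E:n_i=1\},\qquad\text{and}\qquad |V|>\lambda\ \Longrightarrow\ n_w=2 .$$

- If $\ell=2$, then $|V|\le\lambda+\mu+1\le3$. So $n=3+2|V|+\mu\le11$.
- If $\ell=3$, a middle class with $n_i=1$ has $\delta_i=2$. So $|V|+\mu\le\lambda+1+\delta\le3$. Hence $u\le4$ and $n\le13$.
- If $\ell\ge4$, only $*$ has $n_i=1$. Either $|V|\le\lambda$, or $\delta_w=2$, $\lambda=0$ and $|V|=\mu=1$. Both alternatives give $u=3$.

In the last case, $n\ge14$ forces $\ell\ge5$. If some middle class $i$ has $\delta_i=0$, then (12) and (13) give $i+E'=E'$. This makes the three-element set $E'$ a subgroup. Otherwise both middle classes have $\delta_i=1$, and $\lambda=0$. Then (13) again shows that $E'$ is a subgroup. This is the final contradiction. ∎

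## 6. Proof of Theorem 1

Suppose $c>\Phi$. Apply the critical pair theorem to $X_1\subseteq\mathbb Z_t$.

Lemma 4 excludes (P). In case (H), replace $H$ by the period of $X_1+H$; then Lemma 5(i) gives a contradiction. So (V) holds.

By induction, $|X_j|\ge\min(t-1,jn)$. Moreover $X_{k+1}=\mathbb Z_t$, because $|X_k|+|X_1|>t$. If $r=0$, then (3) and Lemma 1(a) give $c\le B+2\le I$. So $r\ge1$, and (3) gives $c\le B$.

Hence $\Phi<B$. Lemma 1(c) gives $k\ge5$, $n\ge14$ and $n>k$. Lemma 6 then gives $|X_2|\ge2n+2$.

We claim that
$$|X_{j+2}|\ge\min(t,\ |X_j|+2n+1)\qquad(j\ge1). \tag{14}$$
Suppose not, and let $H$ be the period of the proper subset $X_j+X_2$. Kneser's theorem gives $|X_2+H|\le2n+|H|$, so $H\ne0$.

Proper $H$-periodic sets have at most $t-2$ elements. Applying (V) twice therefore gives
$$|X_1+H|\ge n+|H|,\qquad |X_2+H|\ge|X_1+H|+n.$$
Equality must hold in both. Applying (V) to the period of $X_1+H$ shows that this period is exactly $H$. Thus Lemma 5(ii) applies with $h=|H|$, a contradiction. This proves (14).

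It follows that $|X_j|\ge\min(t,jn+\sigma_j)$, where $\sigma_j=j/2+1$ for even $j$ and $\sigma_j=(j-1)/2$ for odd $j$. Since $n>k$, we have $jn+\sigma_j\le t$ for $j<k$. Also
$$\sum_{j<k}\sigma_j\ge\sum_{j<k}\frac j2=\frac{k(k-1)}4.$$
By (3) and Lemma 1(b),
$$c\le B-\frac{k(k-1)}2\le\Phi.$$
This contradiction proves Theorem 1. ∎

## 7. Proof of Theorem 2

Let $A=\{a_1,\dots,a_n\}$ and $t=\max A$. Put $L=11\lceil t^2/N\rceil$ and $L'=3L^5$. Below, "polynomial" means polynomial in $L$ and the input length.

If $t<L^2L'$, compute the least element of $\langle A\rangle$ in each class modulo $t$ by a shortest-path algorithm. This solves the problem, so assume $t\ge L^2L'$.

We use the following consequence of (1).

> **(F)** A set of $n'\ge2$ positive integers not exceeding $t'$ represents every multiple of its gcd that is at least $t'^2/(n'-1)$.

**Fixing a residue.** Given $d$, we can find $s\in\langle A\rangle$ with $s\equiv N\pmod d$ and $s<dt$ by the classical gcd chain, as in [AJSW].

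Put $d_0=d$ and $d_i=\gcd(d_{i-1},a_i)$. For $i=n,\dots,1$, choose $0\le x_i<d_{i-1}/d_i$ so that $d_{i-1}$ divides $N-\sum_{j\ge i}x_ja_j$. Then $\sum x_i\le d-1$, and $s=\sum x_ia_i$ works.

Call $A'\subseteq A$ *sufficient* if $d=\gcd A'\le t/L$ and $\langle A'\rangle$ contains every multiple of $d$ that is at least $10t^2/L$. In that case $N-s\in\langle A'\rangle$, and it remains only to find this representation.

Call a tuple *$J$-independent* if it satisfies no nonzero integer relation with coefficients in $[-J,J]$. For pairs and triples with $J\le L'$, this is tested by exhaustive search.

**Case 1: some triple is $L$-independent.** Its gcd is less than $t/L$. Its combinations with coefficients in $[0,L]$ give $(L+1)^3$ distinct integers in $[0,3Lt]$. By (F), the triple is sufficient. Represent $N-s$ by Lenstra's polynomial-time algorithm for integer programming in fixed dimension [Le].

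**Case 2: no pair is $L'$-independent.** Then $t/\gcd(t,a)\le L'$ for every $a\in A$. Start from $A'=\{t\}$ and add elements until $D=t/\gcd A'$ first reaches $L$. Then $D<LL'$.

Each multiple of $\gcd A'$ is congruent modulo $t$ to a sum of fewer than $D$ elements of $A'$. Such a sum is less than $Dt\le t^2/L$, so $A'$ is sufficient. Breadth-first search on these $D$ classes finds the representation.

**Case 3: no triple is $L$-independent, but some pair $a,b$ is $L'$-independent.** Every other $f\in A$ satisfies $zf=xa+yb$ with $1\le z\le L$ and $|x|,|y|\le L$. Put $v_f=(x/z,y/z)$, $v_a=(1,0)$ and $v_b=(0,1)$. The linear form $\phi(\xi,\zeta)=a\xi+b\zeta$ maps $v_f$ to $f$.

Start from $A'=\{a,b\}$. Let $D$ be the index of $\mathbb Z^2$ in the lattice generated by the $v_f$ with $f\in A'$. Add elements until $D\ge L$ or $A'=A$. Then $D<L^2$, and the vectors $Dv_f$ are integral with polynomially bounded entries.

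*If $D\ge L$, then $A'$ is sufficient.* Represent each of the $D$ cosets of $\mathbb Z^2$ by a sum of fewer than $D$ vectors $v_f$, and add the points of $\{0,\dots,D\}^2$. This gives $D(D+1)^2$ vectors that generate the lattice.

Their $\phi$-values lie in $[0,3Dt]$. They are distinct, since a coincidence would give a relation between $a$ and $b$ with coefficients at most $3D^2L\le L'$. Now apply (F), noting that $\gcd A'\le\gcd(a,b)<t/L$.

*Membership in $\langle A'\rangle$ can be decided, with a representation, in polynomial time.* The vectors $v_f$ lie in the half-plane $\phi>0$, so two of them, $v_p$ and $v_q$, span their cone. The integer $\Delta=|\det(Dv_p,Dv_q)|$ is polynomially bounded.

Among any $\Delta$ of the vectors $v_f$, with repetitions allowed, some nonempty subsum lies in $\mathbb Zv_p+\mathbb Zv_q$. Being in the cone, it lies in $\mathbb Nv_p+\mathbb Nv_q$. Hence every element of $\langle A'\rangle$ has the form $\phi(w)+y$, where $w$ is a sum of fewer than $\Delta$ vectors $v_f$ and $y\in\langle p,q\rangle$.

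There are polynomially many such $w$, and breadth-first search lists them. For each one, Euclid's algorithm tests the remainder for membership in $\langle p,q\rangle$. Apply this procedure to $N$ if $A'=A$, and to $N-s$ otherwise. This completes the algorithm.

Finally, suppose $N>g(n,t)$. If $t\ge2n$, then $N\ge I\ge t^2/(4n)$. If $t<2n$, then $t^2/N<4n^2$. In both cases $L$ is polynomial in $n$. ∎

## References

[AJSW] D. Aggarwal, A. Joux, M. Santha, K. Węgrzycki, *Polynomial time algorithms for integer programming and unbounded subset sum in the total regime*, arXiv:2407.05435.

[CHMZ] L. Chen, T. Hu, Y. Mao, G. Zhang, *A sharp upper bound for the Frobenius number*, arXiv:2610.32219.

[CMZ] L. Chen, Y. Mao, G. Zhang, *Long arithmetic progressions in sumsets and subset sums: constructive proofs and efficient witnesses*, arXiv:2503.19299.

[D] J. Dixmier, *Proof of a conjecture by Erdős and Graham concerning the problem of Frobenius*, J. Number Theory 34 (1990), 198–209.

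[EG] P. Erdős, R. L. Graham, *On a linear diophantine problem of Frobenius*, Acta Arith. 21 (1972), 399–408.

[Fr] G. A. Freiman, *Foundations of a Structural Theory of Set Addition*, AMS, 1973, Theorem 1.9.

[H] Y. O. Hamidoune, *On the Diophantine Frobenius problem*, Portugal. Math. 55 (1998).

[HP] Y. O. Hamidoune, A. Plagne, *A new critical pair theorem applied to sum-free sets in Abelian groups*, Comment. Math. Helv. 79 (2004), 183–207.

[Ke] J. H. B. Kemperman, *On small sumsets in an abelian group*, Acta Math. 103 (1960), 63–88.

[Ki] G. Kiss, *Extremal Frobenius numbers in some special cases*, Ann. Univ. Sci. Budapest. Sect. Math. 44 (2001).

[Kn] M. Kneser, *Abschätzung der asymptotischen Dichte von Summenmengen*, Math. Z. 58 (1953), 459–484.

[Le] H. W. Lenstra, Jr., *Integer programming with a fixed number of variables*, Math. Oper. Res. 8 (1983), 538–548.

[L1] V. F. Lev, *On the extremal aspect of the Frobenius problem*, J. Combin. Theory Ser. A 73 (1996), 111–119.

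[L2] V. F. Lev, *Structure theorem for multiple addition and the Frobenius problem*, J. Number Theory 58 (1996), 79–88.

[Lw] M. Lewin, *A bound for a solution of a linear Diophantine problem*, J. London Math. Soc. (2) 6 (1972), 61–69.
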